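\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dHs}{d_{\mathrm H}^2}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}

\title[A short proof of a lower bound for trace reconstruction]
{A short proof of the Holden--Lyons lower bound for trace reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

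\begin{document}

\begin{abstract}
A trace of a bit string is the subsequence left when its bits are
independently erased with probability $q\in(0,1)$. Holden and Lyons found two
strings of length $4n$ that cannot be told apart reliably from fewer than
$c\,n^{5/4}/\sqrt{\log n}$ traces. We give a short, elementary proof of the
stronger bound $c\,n^{3/2}$ for the same strings. This also removes the
logarithmic factor from a bound of Chase. Once the boundaries of two-bit blocks
are revealed, a trace becomes a word of independent letters with at most two
letters inserted at a random place, and the bound reduces to a variance
computation.
\end{abstract}

\maketitle

\section{Introduction}

Fix $q\in(0,1)$ and put $p:=1-q$. The deletion channel acts on a bit string
$\x$ by keeping each bit with probability $p$, independently of the others, and
closing up the gaps. Its output is called a \dfn{trace} of $\x$. The trace
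reconstruction problem asks for the number of independent traces that it takes
to recover $\x$. A natural way to bound this number from below is to exhibit
two strings whose traces have nearly the same law. This note gives a simple
analysis of one such pair. Formal definitions are in Section~\ref{s.problem}.

\subsection{History and results}

Batu, Kannan, Khanna, and McGregor \cite{BKKM04} observed that locating a
single $1$ in the middle of a run of $0$s takes a linear number of traces; see
also \cite{MPV14}. The first superlinear bound is due to Holden and Lyons
\cite{HL20}\footnote{Statements and numbering are taken from the arXiv version.
We have not consulted the erratum \cite{HL22}. No result of either text is used
in our proofs.}, who considered
\[
\x_n:=(01)^{n-1}\,10\,(01)^n
\qquad\text{and}\qquad
\y_n:=(01)^n\,10\,(01)^{n-1}.
\]
Their main theorem gives the lower bound
$c\log(1/\eps)\,n^{5/4}/\sqrt{\log n}$ for distinguishing $\x_n$ from $\y_n$
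with error probability $\eps$, and for reconstructing all $n$-bit strings. The
proof uses a two-stage coupling and a theorem of Liggett on Bernoulli sequences
\cite{Lig02}. Chase \cite{Cha21} obtained $c\,n^{3/2}/\log^7 n$ for a similar
pair, by exact subsequence counts and a delicate analysis of cancellation in
sums of binomial coefficients. Recently, a preprint of OpenAI \cite{OAI26} used
a multiscale construction of other strings to show that reconstruction needs
$n^{\Omega(\log\log n)}$ traces, while Burudgunte, Valiant, and Wang
\cite{BVW26} showed that quasipolynomially many suffice.

We prove the following strengthening of the Holden--Lyons theorem.

\begin{theorem}\label{t.main}
Given $q\in(0,1)$, there is $c>0$ such that the following hold for every
$n\ge1$ and every $\eps\in(0,1/2)$.
\begin{enumerate}
\item[(i)] Distinguishing $\x_n$ from $\y_n$ with probability at least $1-\eps$
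requires at least
\[
\bigl\lceil c\,(1-2\eps)^2\log(1/\eps)\,n^{3/2}\bigr\rceil
\quad\text{traces.}
\]
\item[(ii)] Reconstructing all $n$-bit strings with probability at least
$1-\eps$ requires at least $\lceil c\log(1/\eps)\,n^{3/2}\rceil$ traces.
\end{enumerate}
\end{theorem}

For fixed $\eps$, part (i) is within a factor $O(\log n)$ of the upper bound in
\cite[Proposition~1.2]{HL20}.

Part (ii) contains the reconstruction assertion of \cite[Theorem~1.1]{HL20}.
Part (i) contains its assertion about $\x_n$ and $\y_n$, with a constant
depending only on $q$, whenever $\eps\le\frac12-\frac1{100}n^{-1/8}$. This
covers all $n\ge2$ if $\eps\le0.49$, and all large $n$ for any fixed
$\eps<1/2$. That assertion is stated in \cite{HL20} with one constant for all
$\eps<1/2$, but some restriction near $1/2$ is necessary: by the next
proposition, the unrestricted statement is false.

\begin{proposition}\label{p.half}
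Given $q\in(0,1)$, for each large $n$ there is $\eps_n<1/2$ such that $2n+1$
traces distinguish $\x_n$ from $\y_n$ with probability at least $1-\eps_n$.
\end{proposition}

Several of our ingredients come from earlier work. We follow \cite{HL20} in
cutting the strings into two-bit blocks, comparing the binomial numbers of
surviving blocks, and working with Hellinger distance. We follow \cite{Cha21}
in bounding that distance by a $\chi^2$-sum over typical outputs, with the
denominator supplied by the event that the exceptional block is deleted. The
closest precedent for our method is the initial construction in
\cite[Sections~3 and~4]{OAI26}. There, for strings made of many blocks $01$ and
$1$, the observer is given a list of block outputs, and likelihood ratios are
controlled by moments of polynomials in independent variables. Second moments
of likelihood ratios are also a standard tool for testing against mixtures
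\cite{IS03}.

What we add is a direct argument for $\x_n$ and $\y_n$. We record the output of
the block $10$ bit by bit, so that it consists of letters that the other blocks
also produce. The difference of the two laws is then linear in indicators of
short patterns, and its second moment can be read off. No coupling or
subsequence count is needed. The only estimates we quote are Stirling's formula
and Hoeffding's inequality.

\begin{notation}
Constants $c,C>0$, including those implicit in $O(\cdot)$ and $\Theta(\cdot)$,
depend only on $q$ and may change from line to line. We write $\Delta_\x$ for
the law of a trace of $\x$. For probability measures $\mu,\nu$ on a countable
set, the \dfn{affinity} and the squared \dfn{Hellinger distance} are
\[
\rho(\mu,\nu):=\sum_w\sqrt{\mu(w)\nu(w)},\qquad
\dHs(\mu,\nu):=\sum_w\bigl(\sqrt{\mu(w)}-\sqrt{\nu(w)}\,\bigr)^2
=2-2\rho(\mu,\nu).
\]
\end{notation}

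Theorem~\ref{t.main} is proved in Section~\ref{s.lower} and
Proposition~\ref{p.half} in Section~\ref{s.half}. The appendix proves the
standard facts about affinity that we use.

\subsection{The two problems}\label{s.problem}

An \dfn{estimator} is a function $G$ of $T$ independent traces whose values are
bit strings. Write $\Prob_\x$ for probability when the input is $\x$. We say
that $T$ traces \dfn{distinguish} $\x$ from $\y$ with probability at least
$1-\eps$ if some estimator satisfies both $\Prob_\x[G\ne\x]\le\eps$ and
$\Prob_\y[G\ne\y]\le\eps$. They \dfn{reconstruct} all $n$-bit strings with
probability at least $1-\eps$ if some estimator satisfies
$\Prob_\x[G\ne\x]\le\eps$ for every $\x\in\{0,1\}^n$.

\section{Lower bound: Proof of Theorem~\ref{t.main}}\label{s.lower}

We first describe the idea. Each of $\x_n$ and $\y_n$ consists of $2n-1$
\dfn{ordinary} blocks $01$ and one \dfn{defect} $10$. The ordinary blocks that
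are not entirely deleted yield i.i.d.\ letters from the alphabet
$\{[0],[1],[01]\}$, and the defect inserts at most two more letters from the
same alphabet. Given the total number of letters, the insertion point is spread
over about $\sqrt n$ places, each with probability of order $n^{-1/2}$. Moving
the defect by one block changes these probabilities by amounts of order $1/n$
that sum to zero. In the likelihood ratio, the changes multiply indicators that
are independent unless they are adjacent. The resulting variance is of order
$\sqrt n\cdot n^{-2}=n^{-3/2}$. This is the content of the next lemma.

\begin{lemma}\label{l.key}
For all $n\ge1$, we have $\dHs(\Delta_{\x_n},\Delta_{\y_n})\le Cn^{-3/2}$.
\end{lemma}

We derive the theorem first. We then prove two small lemmas, and finally
Lemma~\ref{l.key}.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Put $\rho_n:=\rho(\Delta_{\x_n},\Delta_{\y_n})$. Deleting the defect turns both
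strings into $(01)^{2n-1}$, so $\rho_n\ge q^2$. By Lemma~\ref{l.key},
\begin{equation}\label{e.rho}
\log(1/\rho_n)\le(1-\rho_n)/\rho_n\le Cn^{-3/2}.
\end{equation}
Part (i) follows from Lemma~\ref{l.test}, applied to the event $[G=\x_n]$.

For (ii), let $G$ reconstruct all $n$-bit strings from $T$ traces with
probability at least $1-\eps$. If $n<8$, then $G$ errs for some input when all
the traces are empty, so $\eps\ge q^{7T}$, which suffices. If $n\ge8$, put
$k:=\lfloor n/8\rfloor$ and $\z:=\x_k\x_k0^{n-8k}$. Two different strings arise
from $\z$ by changing one copy of $\x_k$ to $\y_k$. At least one of them, $\bv$,
satisfies $\Prob_\z[G=\bv]\le\eps/2$, and also $\Prob_{\bv}[G\ne\bv]\le\eps$.
A trace of a concatenation is a concatenation of independent traces, so
$\rho(\Delta_\z,\Delta_{\bv})\ge\rho_k$ by \eqref{e.basic}. Now apply
Lemma~\ref{l.test} to the event $[G\ne\bv]$, with $3\eps/4<3/8$ in place of
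$\eps$. Together with \eqref{e.rho}, it gives $T\ge c\log(1/\eps)\,k^{3/2}$.
\end{proof}

Let $s:=1-q^2$ be the probability that a block is not entirely deleted. For
integers $i,j\ge0$, put
\[
b_N(i):=\binom Ni s^i(1-s)^{N-i},\qquad
D(i,j):=b_{n-1}(i)\,b_n(j)-b_n(i)\,b_{n-1}(j).
\]
Let $\delta:=\frac12\min\{s,1-s\}$, and let $M$ be the set of integers $m$ with
$\delta\le m/(2n-1)\le1-\delta$.

\begin{lemma}\label{l.bin}
For $d\in\{0,1,2\}$,
\[
\sum_{m\in M}\frac1{b_{2n-1}(m)}\sum_{i+j=m-d}D(i,j)^2\le Cn^{-3/2}.
\]
\end{lemma}

\begin{proof}
We claim that for $m\in M$ and $i+j=m-d$,
\begin{equation}\label{e.atom}
\frac{b_n(i)\,b_n(j)}{b_{2n-1}(m)}\le Cn^{-1/2}.
\end{equation}
The left side depends on the success probability $s$ only through the factor
$s^{-d}(1-s)^{d+1}$. We may therefore replace $s$ by
$t:=m/(2n-1)\in[\delta,1-\delta]$, at the cost of a bounded factor. By
Stirling's formula, the largest atom of $\Bin(N,t)$ has mass
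$\Theta(N^{-1/2})$, uniformly for such $t$. Since $m$ is the mode of
$\Bin(2n-1,t)$, the denominator is now $\Theta(n^{-1/2})$, while the numerator
is $O(1/n)$. This proves \eqref{e.atom}.

Next, $b_{n-1}(i)=b_n(i)\,(n-i)/(nq^2)$, whence
\[
D(i,j)=b_n(i)\,b_n(j)\,\frac{j-i}{nq^2}.
\]
By \eqref{e.atom}, the sum in the lemma is thus at most
\[
Cn^{-5/2}\sum_{i,j}b_n(i)\,b_n(j)\,(j-i)^2=Cn^{-5/2}\cdot2ns(1-s).
\qedhere
\]
\end{proof}

Define a probability measure $\pi$ on the alphabet $\cA:=\{[0],[1],[01]\}$ by
\[
\pi([0])=\pi([1]):=pq/s,\qquad\pi([01]):=p^2/s.
\]
This is the law of what remains of an ordinary block, given that something
does. For a word $w=w_1\cdots w_m\in\cA^m$, put $|w|:=m$ and
$\pi(w):=\prod_k\pi(w_k)$. For a word $u$ and $0\le i\le m-|u|$, let $I_i^u(w)$
be the indicator that $w_{i+1}\cdots w_{i+|u|}=u$. For the empty word
$\varnothing$, this means that $\pi(\varnothing)=1$ and $I_i^\varnothing=1$.

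\begin{lemma}\label{l.var}
If $|u|\le2$ and $a_0,\dots,a_{m-|u|}$ are real numbers with sum zero, then
\[
\sum_{w\in\cA^m}\pi(w)\Bigl(\sum_i a_iI_i^u(w)\Bigr)^2\le3\sum_i a_i^2.
\]
\end{lemma}

\begin{proof}
When the letters of $w$ are i.i.d.\ with law $\pi$, every $I_i^u$ has mean
$\pi(u)$. So $\sum_i a_iI_i^u$ has mean zero, and the left side is its
variance. Since $I_i^u$ and $I_k^u$ are independent for $|i-k|\ge2$, this
variance is at most $\sum_{|i-k|\le1}|a_ia_k|\le3\sum_i a_i^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.key}]
From the retained bits of $\x_n$ or $\y_n$, we form a word over $\cA$, going
from left to right. An ordinary block contributes one letter containing its
retained bits, or nothing if it has none. The defect contributes one letter for
each retained bit. Here is an example with input $\x_3$:
\[
\begin{array}{lcccccc}
\text{blocks}        & 01       & 01           & 10     & 01   & 01       & 01\\
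\text{retained bits} & 0{\cdot} & {\cdot}{\cdot} & 10   & 01   & {\cdot}1 & {\cdot}{\cdot}\\
\text{letters}       & [0]      &              & [1][0] & [01] & [1]      &
\end{array}
\]
The word is $[0][1][0][01][1]$; it does not show which letters came from the
defect. Let $\mu$ and $\nu$ be the laws of the word for the inputs $\x_n$ and
$\y_n$. Erasing the brackets gives the trace, so by \eqref{e.basic} it is
enough to bound $\dHs(\mu,\nu)$.

The contribution $u$ of the defect is $\varnothing$, $[0]$, $[1]$, or $[1][0]$,
with probability $r_u=q^2$, $pq$, $pq$, or $p^2$, respectively. Under $\mu$, it
is preceded by $i\sim\Bin(n-1,s)$ letters and followed by $j\sim\Bin(n,s)$
letters. Here $i$, $j$, and $u$ are independent, and given them, these $i+j$
letters are i.i.d.\ with law $\pi$. Thus for $w\in\cA^m$,
\[
\mu(w)=\pi(w)\sum_u\frac{r_u}{\pi(u)}
\sum_{i+j=m-|u|}b_{n-1}(i)\,b_n(j)\,I_i^u(w).
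\]
The formula for $\nu(w)$ is the same with $b_{n-1}$ and $b_n$ interchanged.
Keeping only the term $u=\varnothing$ gives
\[
\mu(w)\ge q^2\,b_{2n-1}(m)\,\pi(w),
\]
and subtracting the two formulas gives
\[
\mu(w)-\nu(w)=\pi(w)\sum_u\frac{r_u}{\pi(u)}\,S_u(w),
\qquad\text{where }
S_u(w):=\sum_{i+j=m-|u|}D(i,j)\,I_i^u(w).
\]
There are only four words $u$, so for $m\in M$,
\[
\bigl(\sqrt{\mu(w)}-\sqrt{\nu(w)}\,\bigr)^2
\le\frac{\bigl(\mu(w)-\nu(w)\bigr)^2}{\mu(w)}
\le\frac{C}{b_{2n-1}(m)}\sum_u\pi(w)\,S_u(w)^2.
\]
The coefficients in $S_u$ sum to zero, because $D(j,i)=-D(i,j)$. Summing over
$w$ and using Lemma~\ref{l.var} and then Lemma~\ref{l.bin}, we find
\[
\sum_{w:\,|w|\in M}\bigl(\sqrt{\mu(w)}-\sqrt{\nu(w)}\,\bigr)^2
\le C\sum_u\sum_{m\in M}\frac1{b_{2n-1}(m)}\sum_{i+j=m-|u|}D(i,j)^2
\le Cn^{-3/2}.
\]

The remaining words contribute at most
$\mu[\,|w|\notin M\,]+\nu[\,|w|\notin M\,]$. Under either law, $|w|$ is within
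$2$ of the variable $i+j\sim\Bin(2n-1,s)$. As $2\delta\le s\le1-2\delta$, the
event $|w|\notin M$ forces $i+j$ to deviate from its mean by at least
$\delta(2n-1)-2$. By Hoeffding's inequality, this has probability
$O(e^{-cn})$.
\end{proof}

\begin{remark}
The proof applies equally when the defect is the single bit $1$. Then $u$ is
$\varnothing$ or $[1]$, with probability $q$ or $p$. Hence
Theorem~\ref{t.main}(i) also holds for the pair $(01)^{n-1}1(01)^n$ and
$(01)^n1(01)^{n-1}$ studied in \cite{Cha21}.
\end{remark}

\section{Error probabilities near one half: Proof of
Proposition~\ref{p.half}}\label{s.half}

This section is not needed for Theorem~\ref{t.main}. The estimator below waits
for an undamaged trace, and otherwise tosses an almost fair coin made by von
Neumann's device of comparing two independent samples.

\begin{proof}[Proof of Proposition~\ref{p.half}]
If the first trace has length $4n$, output it. This happens with probability
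$a:=p^{4n}$, and the answer is then correct. Otherwise, split the other $2n$
traces into two groups of $n$, and let $L$ and $L'$ be the two vectors of trace
lengths. Output $\x_n$ if $L$ strictly precedes $L'$ in lexicographic order,
and $\y_n$ if not.

For either input, $L$ and $L'$ are i.i.d.\ and independent of the first trace.
Each atom of $\Bin(4n,p)$ has mass at most $Cn^{-1/2}$, so the probability
$\tau$ that $L=L'$ is at most $(Cn^{-1/2})^n$. This is less than $a$ for large
$n$. For either input, the answer is then correct with probability at least
\[
a+(1-a)\frac{1-\tau}2\ge\frac12+\frac{a-\tau}2>\frac12.\qedhere
\]
\end{proof}

\appendix
\section{Affinity and testing}

The facts collected here are classical; compare \cite[Section~2.4]{Tsy09}. For
probability measures on countable sets and any map $\phi$,
\begin{equation}\label{e.basic}
\rho(\mu\times\mu',\nu\times\nu')=\rho(\mu,\nu)\,\rho(\mu',\nu')
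\qquad\text{and}\qquad
\rho(\phi_*\mu,\phi_*\nu)\ge\rho(\mu,\nu).
\end{equation}
The identity holds because the sum factors. The inequality is Cauchy--Schwarz
on each fiber of $\phi$.

\begin{lemma}\label{l.test}
Let $\rho:=\rho(\mu,\nu)>0$ and $\eps\in(0,1/2)$. If some event $A$ satisfies
$\mu^T(A^{\mathrm c})+\nu^T(A)\le2\eps$, then
\[
T\log(1/\rho)\ge\tfrac16(1-2\eps)^2\log(1/\eps).
\]
\end{lemma}

\begin{proof}
Put $\alpha:=\mu^T(A^{\mathrm c})$ and $\beta:=\nu^T(A)$. By \eqref{e.basic},
with $\phi$ the indicator of $A$, and by Cauchy--Schwarz,
\[
\rho^T\le\sqrt{(1-\alpha)\beta}+\sqrt{(1-\beta)\alpha}
\le\sqrt{(2-\alpha-\beta)(\alpha+\beta)}
\le\sqrt{4\eps(1-\eps)}.
\]
Hence $2T\log(1/\rho)\ge-\log\bigl(4\eps(1-\eps)\bigr)$. If $\eps\le1/16$, the
right side is at least $\frac12\log(1/\eps)$. If $\eps>1/16$, then
$\log(1/\eps)<3$, and the right side equals
$-\log\bigl(1-(1-2\eps)^2\bigr)\ge(1-2\eps)^2$.
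\end{proof}

\end{document}
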